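\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hol}{\mathcal{H}}
\newcommand{\Ub}{\overline{U}}

\title{Sequential Dynamic Programming without Separability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Bellman update maximizes over controls and integrates over shocks at every point of a grid. Choosing the controls in stages lowers its cost, but only as far as the primitives are separable. I show that separability is unnecessary when the stages instead choose successive binary digits of the post-decision state. The result covers primitives definable in an o-minimal structure, such as those built from polynomials, exponentials, logarithms and case distinctions. It allows state-dependent constraints, discrete choices and non-concave objectives. Suppose the state has dimension $n$, the post-decision state has dimension $k$, and the value and continuation value are Lipschitz. Then the model is solved deterministically to accuracy $\eta$ in $O(\eta^{-\max\{n,k\}-\delta})$ operations for every $\delta>0$, however many controls and shocks it has. This is nearly the cost of tabulating the two functions. For semialgebraic primitives the bound counts bit operations. I also prove lower bounds in each of the two dimensions. They show that when $k\le n$ the exponent is optimal among deterministic algorithms.
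\end{abstract}

\noindent\textbf{Keywords:} dynamic programming, sequential decomposition, post-decision state, curse of dimensionality, o-minimality, butterfly algorithm

\section{Introduction}\label{sec:intro}

A firm holds three kinds of capital and decides how much of each to hold next year. With 100 grid points for each kind there are $10^6$ states and $10^6$ choices at each, so one Bellman update by search makes $10^{12}$ comparisons. The firm could adjust one stock at a time and forget each old stock once it has been replaced. Each stage would then make $10^8$ comparisons. But if the cost of adjusting one stock depends on all the others, nothing can be forgotten, and the count returns to $10^{12}$. The update reads $10^6$ numbers and writes $10^6$ numbers. This paper asks how much of the work in between is necessary.

\citet{lujan} determines what can be forgotten when the controls are chosen in blocks. He characterizes the smallest state each stage must receive and computes it for several classes of primitives. For Lipschitz problems whose stage constraints are boxes, he shows that staging reaches accuracy $\eta$ at cost $O(\eta^{-\overline d})$, where $\overline d$ is the largest number of state and control coordinates in any stage. The saving has three limits. It vanishes when the primitives are not separable. It never brings $\overline d$ down to the dimension of the state, since the first continuous choice is searched at every state. And it is not proved for general constraints, including those of his leading household example. His paper ends by asking for a global method for general nonlinear primitives, one that can follow changes in the set of binding constraints.

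I remove all three limits by changing what a stage chooses. The first stage chooses the leading binary digit of each coordinate of the post-decision state, the second stage chooses the next digit, and so on. The resulting decomposition is approximate, to any prescribed accuracy, and it exists for every \emph{tame} model. Tame means definable in an o-minimal structure, a condition that the usual functional forms of economics satisfy. Each stage offers a bounded number of choices. Its number of states is at most a constant times the size of the larger of two grids, one for the state and one for the post-decision state. A parallel construction computes the expectation over shocks. If the larger grid has $N$ points, a whole Bellman update takes $N(\log N)^{O(1)}$ operations, and its error exceeds the interpolation error of the grid by a logarithmic factor. Of the three curses of dimensionality named by \citet{powell}, those of actions and of outcomes therefore affect the exponent only through the dimension of the post-decision state.

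The reason is that each digit of the decision frees a digit of the state. After several stages the decision is confined to a small cube, and the state matters only through the menu of outcomes and utility differences it offers inside that cube. Magnified to unit size, the menu needs to be known less precisely the smaller the cube is. The menus form a tame family with as many parameters as the state has dimensions. Such a family can be reparametrized so that the menu is a Lipschitz function of the parameters, with a constant common to all cubes. This holds across kinks, infinite marginal utilities, drops in rank and changes in the binding constraints. When the two dimensions are equal, the number of distinguishable menus per cube thus falls as fast as the number of cubes grows.

Nearly linear cost has so far come from special structure. The endogenous grid method of \citet{carroll} and its multidimensional versions \citep{iskhakov,white} need first-order conditions that can be inverted. Methods built on the fast Legendre transform \citep{lucet} use concavity with linear constraints \citep{carpio}, or separable costs with dynamics affine in the control \citep{kolarijani}. The divide-and-conquer method of \citet{gordon} uses monotone policies. For general models with Lipschitz transition densities, an $n$-dimensional state and $m$ controls, \citet{chow89,chow91} show that the cost has order $\eta^{-(2n+m)}$. Their lower bound, like Lujan's, treats the primitives as black boxes. Here the primitives are known formulas and the value function is the black box. Randomization reduces the cost of integration \citep{rust,heinrich}, but it does not remove the search over continuous controls. I know of no earlier nearly linear bound for general polynomial primitives, even without uncertainty.

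Trading resolution in one variable for resolution in another is an idea from numerical analysis. It underlies the fast Radon transform \citep{gotz,brady}, the butterfly algorithms for oscillatory integrals \citep{michielssen,candes}, and approximate halfspace range searching \citep{fonseca}. Those methods rely on straight boundaries or on a smooth phase. In place of these I use the parametrization lemma of \citet{yomdin} and \citet{gromov}, which \citet{pila} extended to o-minimal structures and \citet{bn} put in the triangular form needed here. Tameness has served economics and game theory mainly for qualitative conclusions \citep{blume,bolte}. From \citet{lujan} I take the principle that a stage's state is the profile of its remaining outcomes, with sunk utility removed.

The results concern the rate at which cost grows with accuracy in a fixed model. The constants depend on the model and may be very large, and I report no numerical experiments. Section~\ref{sec:theory} states the model and the main theorem. Section~\ref{sec:choice} decomposes the maximization and Section~\ref{sec:chance} the expectation. Section~\ref{sec:lower} gives lower bounds, Section~\ref{sec:household} compares exponents in household models, and Section~\ref{sec:conclusion} concludes. The Appendix contains the algorithm and all proofs.

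\section{A Theory of Decomposition by Scale}\label{sec:theory}

Take a saver with cash $x\in[0,1]$ who chooses saving $a\in[0,x]$ and has a smooth utility $U(x,a)$. Fix a tolerance $h$, and suppose earlier stages have confined $a$ to an interval $B$ of width $s\ge h$. If $x$ and $x'$ both lie above $B$, the difference $U(x,a)-U(x',a)$ varies over $B$ by $O(s|x-x'|)$. Its level is sunk, so cash can be rounded to multiples of $h/s$, which leaves $s/h$ values. If $x$ lies in $B$, the constraint cuts the interval, and cash must be kept to within $h$. That again leaves $s/h$ values. There are $1/s$ intervals, so the stage has $O(1/h)$ states whatever $s$ is. The theory below obtains this count without derivatives and without a list of cases.

\subsection{The Tame Dynamic Programming Problem}

Fix an o-minimal expansion of the real field, and call a set or function \emph{tame} if it is definable there. Concretely, the tame sets include the semialgebraic sets, they are closed under Boolean operations, products and projections, and every tame subset of $\R$ is a finite union of points and intervals. A family $(K_p)$ is tame if $\{(p,z):z\in K_p\}$ is. The structure can be chosen to contain the exponential \citep{wilkie}, and so logarithms and real powers, together with the normal distribution function \citep{speissegger}. I use the standard theory in \citet{dries} without further mention. Suprema, inverses and derivatives of tame functions are tame. Tame sets split into finitely many smooth cells and have a dimension, to which discrete coordinates contribute nothing. A tame family of nonempty sets has a tame selection.

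Write $I=(0,1)$, $|\cdot|$ for the maximum norm, and $d_H$ for the Hausdorff distance.

\begin{definition}[Tame Model]\label{def:model}
A \emph{tame model} consists of a discount factor $\beta\in(0,1)$ and the following tame objects:
\begin{enumerate}
\item a state space $\X\subseteq[0,1)^d$ and nonempty feasible sets $\Gamma(x)\subseteq\R^m$;
\item a bounded utility $U(x,a)$ and a transition $F(x,a)\in[0,1)^d$, defined for $a\in\Gamma(x)$, where the image $\Y$ of $F$ is the space of post-decision states;
\item a law of motion $g:\Y\times I^q\to\X$, under which next period's state is $g(y,\xi)$ with $\xi$ uniform on $I^q$.
\end{enumerate}
Set $n=\dim\X$, $k=\dim\Y$ and $D=\max\{n,k\}$.
\end{definition}

Bounded spaces fit in a common cube after rescaling and padding with zeros. Discrete and truncated lognormal shocks are tame functions of uniform ones. The primitives need not be continuous. A deterministic model has $k\le n$. At the other extreme, $k$ can reach $n+m$ if every state and control has its own effect on the distribution of next period's state.

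\subsection{The Bellman Equation}

The maximization and expectation operators are
\[
(\M W)(x)=\sup_{a\in\Gamma(x)}\{U(x,a)+W(F(x,a))\},\qquad
(\E V)(y)=\int_{I^q}V(g(y,\xi))\,d\xi .
\]
I allow an additional bounded Borel payoff $\varphi(x)$ that need not be tame and is known only by evaluation. In most applications it is zero. The Bellman equation is
\begin{equation}\label{eq:bellman}
V=\varphi+\M W,\qquad W=\beta\,\E V .
\end{equation}
Fix rational numbers $L\ge1$ and $\alpha\in(0,1]$. Let $[f]_\alpha$ be the least constant with $|f(z)-f(z')|\le[f]_\alpha|z-z'|^\alpha$ for all $z,z'$. Let $\Hol$ be the class of functions, on $\X$ or on $\Y$, with $|f|\le L$ and $[f]_\alpha\le L$. The Lipschitz case is $\alpha=1$.

\begin{assumption}[Regularity of the Solution]\label{ass:holder}
Equation~\eqref{eq:bellman} has a solution with $V,W\in\Hol$.
\end{assumption}

The assumption lets a grid of mesh $\eta^{1/\alpha}$ represent the solution to accuracy $O(\eta)$. It holds under familiar conditions. Call a model \emph{Lipschitz} if $\int|g(y,\xi)-g(y',\xi)|\,d\xi\le\kappa_g|y-y'|$ and if, for all $x,x'$ and $a\in\Gamma(x)$, some $a'\in\Gamma(x')$ satisfies
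\[
|U(x,a)-U(x',a')|\le\kappa_U|x-x'|,\qquad |F(x,a)-F(x',a')|\le\kappa_F|x-x'|.
\]
Jensen's inequality then gives $[\E V]_\alpha\le\kappa_g^\alpha[V]_\alpha$, so that
\[
[\varphi+\M\beta\E V]_\alpha\le[\varphi]_\alpha+\kappa_U+\beta(\kappa_F\kappa_g)^\alpha[V]_\alpha .
\]
Suppose $[\varphi]_\alpha<\infty$ and $\beta(\kappa_F\kappa_g)^\alpha<1$, an inequality that holds for every small $\alpha$. The Bellman contraction then preserves a closed set $\{V:[V]_\alpha\le L'\}$, and Assumption~\ref{ass:holder} holds for large $L$.

\subsection{Staged Schemes and Their Cost}

\begin{definition}[Staged Scheme]\label{def:scheme}
A \emph{staged scheme} is a finite directed acyclic graph with three kinds of node. The value of a \emph{terminal node} is an input. The value of a \emph{choice node} is the maximum, over its successors, of a fixed stage utility plus the successor's value. The value of a \emph{chance node} is the average of its successors' values under fixed probabilities. The \emph{depth} is the length of the longest path.
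\end{definition}

Every node value is nondecreasing in the inputs and rises by $s$ when all inputs rise by $s$. A scheme is therefore \emph{nonexpansive}: changing each input by at most $s$ changes each value by at most $s$.

An \emph{operation} is an arithmetic operation, a comparison, a memory access, a rounding to an integer with $O(\log(1/\eta))$ digits, or an evaluation of $\varphi$. An evaluation of one of finitely many tame functions, derived from the primitives before $\eta$ is given, also counts as an operation. These functions include suprema of $U$ over tame sets, so for general tame primitives they are an oracle. They are used to build a scheme and to read off the policy, never to evaluate the scheme. For semialgebraic primitives no oracle is needed. Constants written $c$ or hidden in $O(\cdot)$ may depend on the model, $L$, $\alpha$ and $\delta$, but not on the accuracy or on $\varphi$.

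\subsection{The Main Theorem}

\begin{theorem}[Nearly Linear Solution of Tame Models]\label{thm:main}
Let a tame model satisfy Assumption~\ref{ass:holder}, and let $\delta>0$. For each $\eta\in(0,1/4)$, Algorithm~\ref{alg} deterministically builds a staged scheme for the Bellman update with the following properties.
\begin{enumerate}
\item \emph{Size.} The scheme has depth $O(\log(1/\eta))$ and $O(\eta^{-D/\alpha}\log^c(1/\eta))$ nodes, each with at most $2^d$ successors.
\item \emph{Solution.} Value iteration on the scheme takes $O(\eta^{-D/\alpha}\log^c(1/\eta))$ operations. It yields a function within $\eta$ of $V$ on all of $\X$, and a feasible stationary policy whose value is within $\eta$ of the optimum at every state. Evaluating the policy at a state takes $O(\log(1/\eta))$ operations.
\item \emph{Construction.} Building the scheme takes $O(\eta^{-D/\alpha-\delta})$ operations.
\item \emph{Bit cost.} If the primitives are semialgebraic with rational coefficients, $\beta$ is rational and $\varphi=0$, then construction and value iteration together take $O(\eta^{-D/\alpha-\delta})$ bit operations on a random-access machine.
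\end{enumerate}
\end{theorem}

The next two sections supply the two halves of the scheme. Both use the following grid. A \emph{cube of level $j$} is one of the $2^{jd}$ half-open dyadic cubes of side $2^{-j}$ that partition $[0,1)^d$. Its \emph{children} are the cubes of level $j+1$ inside it, and $z_B$ denotes the lowest corner of a cube $B$. Fix a finest level $J\ge2$ and set
\[
h=2^{-J},\qquad \epsilon_j=2^{j}h\quad(0\le j\le J).
\]
Thus $\epsilon_j$ is the mesh $h$ measured in units of a cube of level $j$. For each cube $B$ of level $J$ that meets $\Y$, a tame selection gives a grid point $y_B\in\Y\cap B$. The grid points $x_C\in\X\cap C$ are defined likewise.

\section{Menus and the Decomposition of Choice}\label{sec:choice}

For a cube $B$ of level $j$, let $\Gamma(x,B)=\{a\in\Gamma(x):F(x,a)\in B\}$, and let $\X_B$ be the set of states at which this set is nonempty. For $x\in\X_B$ define the best utility and the net value,
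\[
\Ub(x,B)=\sup_{a\in\Gamma(x,B)}U(x,a),\qquad
\Omega(x,B)=\sup_{a\in\Gamma(x,B)}\{U(x,a)+W(F(x,a))\}-\Ub(x,B).
\]
With $B_0=[0,1)^d$ we have $\M W(x)=\Ub(x,B_0)+\Omega(x,B_0)$. Splitting $B$ into its children $B'$ gives the exact recursion
\begin{equation}\label{eq:exact}
\Omega(x,B)=\max_{B':\,x\in\X_{B'}}\bigl\{\Ub(x,B')-\Ub(x,B)+\Omega(x,B')\bigr\}.
\end{equation}
This recursion saves nothing by itself, because it carries the whole of $x$ to every cube. The saving comes from carrying only the following object.

\begin{definition}[Menu]\label{def:menu}
Let $\lambda_j=2L2^{-j\alpha}$. The \emph{menu} of $x\in\X_B$ in a cube $B$ of level $j$ is
\[
K(x,B)=\Bigl\{\Bigl(2^j\bigl(F(x,a)-z_B\bigr),\ \frac{U(x,a)-\Ub(x,B)}{\lambda_j}\Bigr):\ a\in\Gamma(x,B),\ U(x,a)\ge\Ub(x,B)-\lambda_j\Bigr\}.
\]
\end{definition}

The menu is a nonempty subset of $[0,1)^d\times[-1,0]$. It records outcomes and omits the controls that produce them, which is why $m$ leaves the count. It also omits plans whose utility is too low to be offset by any continuation value in $\Hol$. With the corner and side of $B$ treated as real parameters, the menus of all states in all cubes belong to one tame family.

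\begin{lemma}[Sufficiency of Menus]\label{lem:menu}
Let $B$ have level $j\le J$ and let $x,x'\in\X_B$. If $d_H(K(x,B),K(x',B))\le\epsilon_j$, then $|\Omega(x,B)-\Omega(x',B)|\le3Lh^\alpha$ for every $W\in\Hol$.
\end{lemma}

A menu can jump as the state changes, or move at an unbounded speed. The next result shows that different coordinates remove both problems.

\begin{proposition}[Coordinates for Tame Families]\label{prop:coord}
In each part, the sets in the family lie in a fixed bounded set, $\epsilon\in(0,1]$, and the constants depend only on the family.
\begin{enumerate}
\item \emph{Covering.} In a tame family of sets of dimension at most $n$, each set is covered by $O(\epsilon^{-n})$ balls of radius $\epsilon$.
\item \emph{Sets.} For a tame family $(K_p)$ of nonempty sets there is a tame map $\Psi$ into a cube $[0,1]^{\ell}$ such that $d_H(K_p,K_{p'})\le c|\Psi(p)-\Psi(p')|$ for all $p,p'$.
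\item \emph{Functions.} For a tame family of functions $f_p:I^q\to[0,1]$ there is such a map with $\int|f_p-f_{p'}|\le c|\Psi(p)-\Psi(p')|$ for all $p,p'$.
\item \emph{Rounding.} Let $(K_{b,x})$ be a tame family of nonempty sets, where $x$ ranges over uniformly bounded sets $X_b$ of dimension at most $n$. For each $b$ and $\epsilon$ there are a list of $O(\epsilon^{-n})$ points of $X_b$ and a map $\rho$ from $X_b$ to the list such that $d_H(K_{b,x},K_{b,\rho(x)})\le\epsilon$. Finding the position of $\rho(x)$ in the list, or the point at a given position, takes $O(1)$ operations.
\end{enumerate}
\end{proposition}

Apply part 4 to the menus, with $\epsilon=\epsilon_j$ in a cube $B$ of level $j$, and call the rounding map $\rho_B$. The \emph{choice scheme} has a node $(B,\hat x)$ for each cube $B$ of level at most $J$ that meets $\Y$ and each listed point $\hat x\in\X_B$. Nodes of level $J$ are terminal, with input $W(y_B)$. The others follow the rounded form of \eqref{eq:exact},
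\begin{equation}\label{eq:rounded}
v(B,\hat x)=\max_{B':\,\hat x\in\X_{B'}}\bigl\{\Ub(\hat x,B')-\Ub(\hat x,B)+v\bigl(B',\rho_{B'}(\hat x)\bigr)\bigr\}.
\end{equation}
The output at any state $x$ is $\widehat\M W(x)=\Ub(x,B_0)+v(B_0,\rho_{B_0}(x))$.

\begin{theorem}[Every Tame Choice Decomposes]\label{thm:choice}
In every tame model the choice scheme has $O(2^{jk}2^{(J-j)n})=O(h^{-D})$ nodes at level $j$. It is built and evaluated in $O(Jh^{-D})$ operations. For every $W\in\Hol$ and every $x\in\X$,
\[
|\widehat\M W(x)-\M W(x)|\le(3J+1)Lh^\alpha .
\]
If the inputs are within $e$ of the values $W(y_B)$, then $O(J)$ further operations find a plan $a\in\Gamma(x)$ with $U(x,a)+W(F(x,a))\ge\M W(x)-O(Je+J^2h^\alpha)$.
\end{theorem}

The graph and the stage utilities do not depend on $W$, so one scheme serves every iteration. The plan is exactly feasible at the true state, because only the table lookups are rounded.

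\section{The Decomposition of Uncertainty}\label{sec:chance}

Nature can reveal next period's state digit by digit as well. Let $\mu_y$ be the law of $g(y,\xi)$. Once that state is known to lie in a cube $C$, the post-decision state matters only through the restriction of $\mu_y$ to $C$. Two difficulties arise that were absent for menus. Integrals of tame functions need not be tame, so Proposition~\ref{prop:coord} does not apply to probabilities. And $\mu_y(C)$ can be tiny, so errors must be controlled relative to it. The first lemma addresses both. It writes almost all of a tame set as a few tame images of the unit cube, each with a density that is bounded above and below.

\begin{lemma}[Pieces of Comparable Density]\label{lem:pieces}
Let $(S_p)$ be a tame family of subsets of $I^q$. There are tame families of numbers $\omega_{p,t}\in[0,1]$, maps $\psi_{p,t}:I^q\to I^q$ and weights $w_{p,t}:I^q\to[2^{-q},1]$, with $\psi_{p,t}(I^q)\subseteq S_p$ whenever $\omega_{p,t}>0$, such that the following holds. For each integer $R\ge1$ there is an explicit list of $O(R^q)$ indices $t$, the same for all $p$, for which the measure $\nu_p$ given by
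\[
\int f\,d\nu_p=\sum_t\omega_{p,t}\int_{I^q}f(\psi_{p,t}(u))\,w_{p,t}(u)\,du
\]
is at most Lebesgue measure on $S_p$ and has total mass at least $\operatorname{vol}(S_p)-O(2^{-R})$.
\end{lemma}

Rounding the coordinates of these pieces gives each post-decision state a label. Set $\theta=h^{d+1}$.

\begin{proposition}[Labels for Restricted Laws]\label{prop:labels}
For each cube $C$ of level $j\le J$ there is a labeling of $\Y$ with $O(J^c\epsilon_j^{-k})$ labels, computable at any point in $O(J^c)$ operations, such that the following holds. If $y$ and $y'$ have the same label and $f:\X\cap C\to[-M,M]$ has $[f]_\alpha<\infty$, then
\begin{equation}\label{eq:labels}
\Bigl|\int_Cf\,d\mu_y-\int_Cf\,d\mu_{y'}\Bigr|\le c\bigl(M\epsilon_j+[f]_\alpha h^\alpha\bigr)\mu_y(C)+cM\theta .
\end{equation}
\end{proposition}

The scheme also needs the probabilities of cubes. These involve only the primitives, so high-order quadrature applies to them even though it does not apply to $V$.

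\begin{lemma}[Integration of Tame Functions]\label{lem:integrate}
Let $f_p:I^q\to\R$ be a uniformly bounded tame family, and let $\delta>0$. For every $p$ and $\zeta\in(0,1)$, the integral of $f_p$ can be computed to within $\zeta$ in $O(\zeta^{-\delta})$ operations.
\end{lemma}

The \emph{chance scheme} is built from the top down. When a point $y$ is \emph{sent} to a cube $C$, let $\rho_C(y)$ be the first point sent to $C$ that has the same label there, and create the node $(C,\rho_C(y))$ if it is new. Begin by sending every grid point $y_B$ to $C_0=[0,1)^d$. For each node $(C,\hat y)$ of level below $J$, send $\hat y$ to every child $C'$ that meets $\X$. Use Lemma~\ref{lem:integrate} to find numbers $\tilde\mu_{C'}$ with
\[
\mu_{\hat y}(C')<\tilde\mu_{C'}\le\mu_{\hat y}(C')+\theta ,
\]
and set
\begin{equation}\label{eq:chance}
v(C,\hat y)=\frac{\sum_{C'}\tilde\mu_{C'}\,v\bigl(C',\rho_{C'}(\hat y)\bigr)}{\sum_{C'}\tilde\mu_{C'}} .
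\end{equation}
Nodes of level $J$ are terminal, with input $V(x_C)$. The output is $\widehat\E V(y_B)=v(C_0,\rho_{C_0}(y_B))$.

\begin{theorem}[Every Tame Expectation Decomposes]\label{thm:chance}
In every tame model the chance scheme has $O(J^ch^{-D})$ nodes, and for every $\delta>0$ it can be built in $O(h^{-D-\delta})$ operations. Uniformly over $V\in\Hol$ and the grid points $y_B$,
\[
|\widehat\E V(y_B)-\E V(y_B)|=O(Jh^\alpha).
\]
\end{theorem}

\section{Necessity of the Two Dimensions}\label{sec:lower}

The first two parts of the next theorem hold model by model. The third rules out avoiding the post-decision grid by merging the two schemes into a smaller one.

\begin{theorem}[Lower Bounds]\label{thm:lower}
Let $L$ be sufficiently large and $\eta$ sufficiently small.
\begin{enumerate}
\item Take any tame model with $k\ge1$. A deterministic algorithm that approximates $\M W$ uniformly to within $\eta$ for every $W\in\Hol$ needs at least $c\eta^{-k/\alpha}$ evaluations of $W$ in the worst case.
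\item Take any Lipschitz tame model with $n\ge1$ and $\beta(\kappa_F\kappa_g)^\alpha<1$. A deterministic algorithm that approximates $V$ uniformly to within $\eta$, for every $\varphi$ under which Assumption~\ref{ass:holder} holds, needs at least $c\eta^{-n/\alpha}$ evaluations of $\varphi$ in the worst case.
\item For each $k\ge3$ there is a semialgebraic model with $n=2$ and $\dim\Y=k$ that has the following property. Let a staged scheme have $S$ nodes, depth $H\ge1$, a bounded number of successors per node, and point values of $V$ as inputs. If one of its nodes is within $\eta$ of $\M\E V(0)$ for every $V\in\Hol$, then
\[
SH^2\ge c\,\eta^{-k/\alpha}/\log^k(1/\eta).
\]
\end{enumerate}
\end{theorem}

Thus the exponent in Theorem~\ref{thm:choice} is optimal for every tame model with $k\ge n$. The exponent in Theorem~\ref{thm:main} is optimal for every model as in part 2 with $k\le n$. For $k>n\ge2$, part 3 shows that it is optimal in the worst case among staged schemes of depth $\eta^{-o(1)}$, since idle state coordinates can be added to the model.

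\section{Household Models and a Model without Separability}\label{sec:household}

On tame problems covered by the complexity theorem of \citet{lujan}, $D$ never exceeds the largest stage dimension $\overline d$. The first stage there has at least $n+1$ dimensions. The last has at least $k$, since a Lipschitz map carries it onto $\Y$. So $D<\overline d$ whenever $k\le n$, and the ratio can be one half.

\begin{example}[No Order of the Controls Helps]\label{ex:none}
Let $x,a\in[0,1/2]^n$, $F(x,a)=a$ and $U(x,a)=\sum_{i=1}^nx_i(a_1+\dots+a_n)^i$. Take any exact decomposition by blocks of controls, and two histories that enter its last stage with the same state. Under every choice of the last block they have the same outcome, so their earlier controls agree. Their utilities differ by a constant, so the polynomial $\sum_i(x_i-x_i')s^i$ is constant on an interval, and $x=x'$. The last stage therefore carries the entire history and has $2n$ dimensions. Here $D=n$.
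\end{example}

Lujan's household holds liquid wealth, an illiquid account and a house. It chooses participation, hours, a new house, a deposit, consumption and a risky share. Its power utility, progressive tax, adjustment costs and collateral constraint are all tame. His largest stage has four dimensions, but he notes that his complexity theorem does not apply, in part because some stage constraints have endpoints that move like square roots. Theorem~\ref{thm:choice} needs no regularity of the constraints. With $n=3$ and $k=4$, it proves the exponent four for every Lipschitz continuation value. Without the risky share $k=3$, and the exponent is three, below the dimension of any stage that searches over a continuous control at every state.

Table~\ref{tab} adds his two other examples. Its last column is unchanged if consumption and leisure are made complements, if the adjustment costs interact, or if further choices are added within the period, provided the state and post-decision state keep their dimensions.

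\begin{table}[ht]
\centering
\caption{Exponents for the within-period problem with a Lipschitz continuation value. Persistent exogenous states take finitely many values.}\label{tab}
\smallskip
\begin{tabular}{lccc}
\toprule
Model & Joint search & By controls, $\overline d$ & By scale, $D$\\
\midrule
Hours, consumption and portfolio & 5 & 3 & 2\\
Human capital & 4 & 3 & 2\\
Household without the risky share & 7 & 4 & 3\\
Household with all six choices & 8 & 4 & 4\\
Example~\ref{ex:none} & $2n$ & $2n$ & $n$\\
\bottomrule
\end{tabular}
\end{table}

\section{Conclusion}\label{sec:conclusion}

In a tame model, a Bellman update costs little more than tabulating the value function and the continuation value. Separability determines whether an exact decomposition by controls is small. It is not needed for a nearly linear algorithm, and neither is a description of where each constraint binds.

Two questions remain. The first is practical. The coordinates of Proposition~\ref{prop:coord} come from a general theorem with large constants, and a usable solver would need economical coordinates for particular models. The second concerns unrestricted algorithms when $k>n$. The model in part 3 of Theorem~\ref{thm:lower} encodes the search for a clique, which matrix multiplication accelerates \citep{nesetril}. I do not know the best exponent for algorithms that are not staged schemes.

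\appendix

\section{The Algorithm}

\begin{algorithm}[Value Iteration by Scale]\label{alg}
\textbf{Input:} a tame model, the constants $L$ and $\alpha$, the payoff $\varphi$, and an accuracy $\eta$.
\begin{enumerate}
\item \emph{Choose the mesh.} Take the least $J\ge2$ with $c_0J^22^{-J\alpha}\le\eta$, where $c_0$ is a large constant.
\item \emph{Build the schemes.} Construct the choice scheme \eqref{eq:rounded} and the chance scheme \eqref{eq:chance}. For each grid point $x_C$, store $\varphi(x_C)+\Ub(x_C,B_0)$ and the node $(B_0,\rho_{B_0}(x_C))$.
\item \emph{Iterate.} Start from $\widehat V=0$ on the grid, and repeat $\widehat V\leftarrow\varphi+\widehat\M\,\widehat\E(\beta\widehat V)$ a number $t$ of times, where $t$ is least with $\beta^t\le h$. Then evaluate both schemes once more, keeping their node values.
\item \emph{Report the value.} At a state in the cube $C$ of level $J$, return $\widehat V(x_C)$.
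\item \emph{Report the policy.} At a state $x$, start from $B=B_0$. Among the children $B'$ with $x\in\X_{B'}$, move to the first that maximizes $\Ub(x,B')+v(B',\rho_{B'}(x))$. Continue to level $J$, and return a tame selection $a\in\Gamma(x,B)$ with $U(x,a)\ge\Ub(x,B)-h$.
\end{enumerate}
\end{algorithm}

\section{Proofs}

The proofs use three published results. A \emph{basic cell} in $\R^\ell$ is a product of $\ell$ factors, each equal to $I$ or $\{0\}$. A continuous map from it to $\R^\ell$ is \emph{cellular} if its $i$th component depends only on the first $i$ variables and is strictly increasing in the $i$th. Cellular maps are injective.

\begin{description}
\item[Cellular parametrization] \citep{bn}. For every $r\ge1$, each tame subset of $I^\ell$ is the union of the images of finitely many tame cellular $C^r$ maps on basic cells, whose derivatives up to order $r$ are bounded.
\item[Counting patterns] \citep[Theorem 1.1]{adhms}. Given a tame family of subsets of $\R^k$, any $T\ge1$ of its members divide $\R^k$ into $O(T^k)$ classes according to membership. The same holds with $\R^k$ replaced by a tame set of dimension $k$, which is a finite union of tame images of subsets of $\R^k$.
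\item[Monotone complexity of cliques] \citep{alon}. For fixed $k\ge3$, a circuit of binary AND and OR gates that decides from the edge indicators whether a graph on $N$ vertices contains a $k$-clique has at least $cN^k/\log^kN$ gates.
\end{description}

\begin{lemma}[Charts for a Family]\label{lem:charts}
Let $(K_p)_{p\in P}$ be a tame family of subsets of a bounded set in $\R^\ell$, and let $r\ge1$. There are finitely many tame sets $P_i\subseteq P$, basic cells $Q_i'$ and $Q_i$, tame maps $\sigma_i:P_i\to Q_i'$, and tame $C^r$ maps $\phi_i:Q_i'\times Q_i\to\R^\ell$ with bounded derivatives up to order $r$, such that each $\phi_i(s,\cdot)$ is cellular and
\begin{equation}\label{eq:charts}
K_p=\bigcup_{i:\,p\in P_i}\phi_i(\sigma_i(p),Q_i)\qquad\text{for all }p\in P.
\end{equation}
\end{lemma}

\begin{proof}
After a semialgebraic change of the parameter $p$ and an affine rescaling of $\R^\ell$, the set $\{(p,z):z\in K_p\}$ lies in an open unit cube. Apply cellular parametrization to it, with the coordinates of $p$ first. Each map has the form $(s,u)\mapsto(\chi_i(s),\phi_i(s,u))$ on a product $Q_i'\times Q_i$. The map $\chi_i$ is cellular and hence injective. Let $P_i$ be its image and $\sigma_i$ its inverse. The fiber over $p$ is then \eqref{eq:charts}.
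\end{proof}

Basic cells are convex, so each $\phi_i$ is Lipschitz in both arguments jointly. Since $\phi_i(s,\cdot)$ is injective, $\dim Q_i\le\dim K_p$ whenever $p\in P_i$.

\begin{proof}[Proof of Proposition~\ref{prop:coord}]
\emph{Part 1.} By \eqref{eq:charts}, each set is a union of boundedly many uniformly Lipschitz images of cubes of dimension at most $n$.

\emph{Part 2.} Let $\Psi(p)$ list, for each $i$, the indicator of $p\in P_i$ and the vector $\sigma_i(p)$, taken to be zero off $P_i$. If $p$ and $p'$ lie in the same sets $P_i$, match $\phi_i(\sigma_i(p),u)$ with $\phi_i(\sigma_i(p'),u)$. This gives $d_H(K_p,K_{p'})\le c|\Psi(p)-\Psi(p')|$. Otherwise $|\Psi(p)-\Psi(p')|=1$, and the bound holds because the sets are uniformly bounded.

\emph{Part 3.} Let $K_p=\{(u,s):u\in I^q,\ 0\le s\le f_p(u)\}$ and $\epsilon=d_H(K_p,K_{p'})$. The integral of $|f_p-f_{p'}|$ is the volume of the symmetric difference of the two sets. A point of $K_{p'}\setminus K_p$ lies outside $K_p$ and within $\epsilon$ of it, so it lies within $\epsilon$ of the boundary $\partial K_p$. The boundaries form a tame family of dimension at most $q$ in $\R^{q+1}$. By part 1, their closed $\epsilon$-neighborhoods have volume $O(\epsilon)$. The same argument applies with $p$ and $p'$ exchanged. Now apply part 2.

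\emph{Part 4.} Take $\Psi(b,x)$ from part 2, and apply Lemma~\ref{lem:charts} to the family of graphs $Z_b=\{(x,\Psi(b,x)):x\in X_b\}$, which have dimension at most $n$. For each $i$ with $b\in P_i$, divide $Q_i$ into equal cubes of side $1/\lceil c_1/\epsilon\rceil$, where $c_1$ is a large constant. The chart maps the center of each cube to a point $(\hat x,\Psi(b,\hat x))$ of $Z_b$. List these points $\hat x$ by chart and cube. There are $O(\epsilon^{-n})$ of them.

Given $x$, take the first chart whose image contains $(x,\Psi(b,x))$ and invert it. Move the preimage to the center of its cube, and let $\rho(x)$ be the corresponding listed point. The charts are uniformly Lipschitz, so $|\Psi(b,x)-\Psi(b,\rho(x))|=O(\epsilon/c_1)$, and part 2 gives the claim for large $c_1$. Each direction of the lookup uses a bounded number of tame evaluations and roundings.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:menu}]
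Let $W_-$ be the infimum of $W$ on $\Y\cap B$. On that set, $W\le W_-+\lambda_j/2$. Plans with utility close to $\Ub(x,B)$ show that $\Omega(x,B)\ge W_-$. A plan omitted from the menu has net payoff less than $-\lambda_j+W_-+\lambda_j/2$, so the omitted plans do not affect the supremum. Hence
\[
\Omega(x,B)=\sup_{(u,s)\in K(x,B)}\bigl\{\lambda_js+W(z_B+2^{-j}u)\bigr\}.
\]
Moving $(u,s)$ by at most $\epsilon$ changes this objective by at most $\lambda_j\epsilon+L(2^{-j}\epsilon)^\alpha$. Let $\epsilon$ decrease to $\epsilon_j$. Since $\epsilon_j\le\epsilon_j^\alpha$ and $2^{-j}\epsilon_j=h$, the two suprema differ by at most $2Lh^\alpha+Lh^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:choice}]
\emph{Size.} By part 1 of Proposition~\ref{prop:coord}, $O(2^{jk})$ cubes of level $j$ meet $\Y$. They are found by testing the children of the cubes at the previous level. By part 4, each has $O(\epsilon_j^{-n})=O(2^{(J-j)n})$ nodes. The successors and stage utilities of a node take $O(1)$ operations to compute.

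\emph{Error.} Let $e_j$ be the supremum of $|v(B,\rho_B(x))-\Omega(x,B)|$ over cubes $B$ of level $j$ and states $x\in\X_B$. The net value lies between the infimum and supremum of $W$ on $\Y\cap B$, so $e_J\le Lh^\alpha$. For $j<J$, put $\hat x=\rho_B(x)$. Comparing \eqref{eq:rounded} with \eqref{eq:exact} at $\hat x$ gives $|v(B,\hat x)-\Omega(\hat x,B)|\le e_{j+1}$. Lemma~\ref{lem:menu} gives $|\Omega(\hat x,B)-\Omega(x,B)|\le3Lh^\alpha$. Thus $e_j\le e_{j+1}+3Lh^\alpha$, and every $e_j$ is at most $(3J+1)Lh^\alpha$.

\emph{The plan.} Use step 5 of Algorithm~\ref{alg}. By nonexpansiveness, each $v(B,\rho_B(x))$ is within $e^*=e+(3J+1)Lh^\alpha$ of $\Omega(x,B)$. The best payoff available in $B$ is $\Ub(x,B)+\Omega(x,B)$, and it equals the best payoff available in some child. Each step of the descent therefore lowers it by at most $2e^*$. The plan selected in the last cube is within $h+Lh^\alpha$ of the best there. The total loss is at most $2Je^*+h+Lh^\alpha$.
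\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pieces}]
Use induction on $q$. For $q=0$ the cube is a point. Take one index, with $w=1$ and with $\omega$ the indicator that $S_p$ is nonempty.

For $q\ge1$, apply cell decomposition to $\{(p,\xi):\xi\in S_p\}$. Up to a null set, $S_p$ is then a disjoint union of a bounded number of bands
\[
\{(\xi',\xi_q):\xi'\in G_{p,i},\ b_{p,i}(\xi')<\xi_q<b_{p,i}(\xi')+l_{p,i}(\xi')\},
\]
where all the data are tame in $p$ and $0<l_{p,i}\le1$. Apply the inductive hypothesis to the tame family
\[
G_{p,i,\tau}=\{\xi'\in G_{p,i}:\tau/2<l_{p,i}(\xi')\le\tau\},\qquad 0<\tau\le1 .
\]
For each of its pieces $(\omega',\psi',w')$ with $\omega'>0$, set
\[
\omega=\tau\omega',\qquad
\psi(u',u_q)=\bigl(\psi'(u'),\ b_{p,i}(\psi'(u'))+u_q\,l_{p,i}(\psi'(u'))\bigr),\qquad
w(u',u_q)=\frac{w'(u')\,l_{p,i}(\psi'(u'))}{\tau}.
\]
Then $w\in[2^{-q},1]$. If $\omega'=0$, set $\omega=0$ and $w=1$, and let $\psi$ be the identity. List the indices $t=(i,\tau,t')$ with $\tau\in\{1,1/2,\dots,2^{-(R-1)}\}$ and $t'$ in the inductive list. There are $O(R^q)$ of them.

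By Fubini's theorem, the integral of $f\ge0$ over the part of band $i$ above $G_{p,i,\tau}$ is
\[
\int_{G_{p,i,\tau}}l_{p,i}(\xi')\int_0^1f\bigl(\xi',b_{p,i}(\xi')+u_q\,l_{p,i}(\xi')\bigr)\,du_q\,d\xi' .
\]
The pieces with indices $(i,\tau,\cdot)$ replace $d\xi'$ here by the smaller measure from the inductive hypothesis. Hence $\nu_p$ is at most Lebesgue measure on $S_p$. The replacement loses mass $O(\tau2^{-R})$, which sums to $O(2^{-R})$ over $i$ and $\tau$. The unlisted parts of the bands have thickness at most $2^{-R}$, and so also have mass $O(2^{-R})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:labels}]
Apply Lemma~\ref{lem:pieces} to the sets $S_{y,C}=\{\xi:g(y,\xi)\in C\}$, with the corner and side of $C$ as parameters. Take $R=(d+1)J$, so that $2^{-R}=\theta$. Suppress $(y,C)$ in the notation and write $\epsilon=\epsilon_j$. Call an index $t$ \emph{active} if $\omega_t\ge\theta^2$. The inactive pieces have total mass $O(R^q\theta^2)=O(\theta)$. Where $\omega_t>0$, define
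\[
\gamma_t(u)=2^j\bigl(g(y,\psi_t(u))-z_C\bigr)\in[0,1)^d .
\]
Then
\begin{equation}\label{eq:pieces}
\int_Cf\,d\mu_y=\sum_{t\text{ active}}\omega_t\int_{I^q}f\bigl(z_C+2^{-j}\gamma_t(u)\bigr)w_t(u)\,du+O(M\theta),
\qquad \sum_t\omega_t\le2^q\mu_y(C).
\end{equation}
Apply part 3 of Proposition~\ref{prop:coord} to $w_t$ and to each component of $\gamma_t$. Collect the resulting coordinates in one tame map $\Psi(y,C,t)$.

\emph{The label.} The label of $y$ records which indices are active. For each active $t$ it also records the integer $i$ with $2^{-i-1}<\omega_t\le2^{-i}$, the integer part of $2^i\omega_t/\epsilon$, and the integer parts of the components of $\Psi(y,C,t)/\epsilon$. Since $i\le2R$, computing it takes $O(R^{q+1})$ operations.

The label is determined by $O(R^{q+1}/\epsilon)$ comparisons of some $\omega_t$, or of a component of some $\Psi(y,C,t)$, with a threshold. Each comparison tests whether $y$ belongs to a member of one fixed tame family, whose parameters are $C$, $t$, the kind of comparison and the threshold. By the theorem on counting patterns, there are $O((R^{q+1}/\epsilon)^k)$ labels.

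\emph{The estimate.} Let $y'$ have the label of $y$, and mark its pieces with primes. The same indices are active at both points. For each of them,
\[
|\omega_t-\omega_t'|\le2\epsilon\,\omega_t,\qquad \int|w_t-w_t'|=O(\epsilon),\qquad \int|\gamma_t-\gamma_t'|=O(\epsilon).
\]
Jensen's inequality gives $\int|2^{-j}(\gamma_t-\gamma_t')|^\alpha=O(h^\alpha)$. The terms with index $t$ in \eqref{eq:pieces} at $y$ and at $y'$ therefore differ by $\omega_t\,O(M\epsilon+[f]_\alpha h^\alpha)$. Summing over $t$ gives \eqref{eq:labels}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:integrate}]
Use induction on $q$, for all families and all $\delta$ at once. For $q=0$ one evaluation suffices. For $q\ge1$, fix an integer $r\ge\max\{q,2q/\delta\}$, and apply Lemma~\ref{lem:charts} with smoothness $r+1$ to the graphs of the $f_p$.

A graph contains no vertical segment, so the last factor of each $Q_i$ is $\{0\}$. For fixed $p$, write the charts as $(\chi_i,f_p\circ\chi_i)$. The images of the $\chi_i$ cover $I^q$. Discard the charts whose domain has dimension below $q$, since their images are null. Each remaining $\chi_i$ is an injective $C^{r+1}$ map on $I^q$, and its Jacobian matrix is triangular with nonnegative diagonal. Let $G_i$ be the set of $u$ for which $\chi_i(u)$ lies in the image of no earlier remaining chart. A change of variables gives
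\[
\int_{I^q}f_p=\sum_i\int_{G_i}(f_p\circ\chi_i)\det\nabla\chi_i .
\]
The integrands on the right have derivatives up to order $r$ that are bounded on $I^q$, uniformly in $p$.

Divide $I^q$ into $O(\zeta^{-q/r})$ equal cubes $Q$, with side a small multiple of $\zeta^{1/r}$. On each cube, replace each integrand by its Taylor polynomial of degree $r-1$ at the center. The total error is at most $\zeta/2$. It remains to integrate these polynomials over the sets $G_i\cap Q$.

A line in the last coordinate direction meets $G_i\cap Q$ in boundedly many intervals with tame endpoints. The polynomial has tame coefficients and an explicit antiderivative. Integrating over the last variable therefore gives a uniformly bounded tame family of functions on $I^{q-1}$, with parameters $(p,i,Q)$. There are $O(\zeta^{-q/r})=O(1/\zeta)$ of these functions to integrate, so it suffices to compute each integral to within a small multiple of $\zeta^2$. By the inductive hypothesis with exponent $\delta/4$, each takes $O(\zeta^{-\delta/2})$ operations. The total is $O(\zeta^{-q/r-\delta/2})=O(\zeta^{-\delta})$.
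\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chance}]
\emph{Size.} At level $j$, $O(2^{jn})$ cubes meet $\X$, and each has $O(J^c2^{(J-j)k})$ labels. This gives the node count. Storing the labels in balanced search trees lets each point be sent in $O(J^c)$ operations, after enlarging $c$. To obtain $\tilde\mu_{C'}$, integrate the indicator of $S_{\hat y,C'}$ to within $\theta/4$ and add $\theta/2$. By Lemma~\ref{lem:integrate}, with exponent $\delta/(2d+2)$, this takes $O(h^{-\delta/2})$ operations.

\emph{Error.} For a point $y$ sent to a cube $C$ of level $j$, define
\[
\Delta(y,C)=\int_C\bigl(V-v(C,\rho_C(y))\bigr)\,d\mu_y .
\]
I claim that $|\Delta(y,C)|\le A_j\mu_y(C)+\Theta_j$, where $A_J=Lh^\alpha$, $\Theta_J=0$ and
\[
A_j=(1+c\epsilon_j)A_{j+1}+2cLh^\alpha,\qquad
\Theta_j=2^d\Theta_{j+1}+(2^dL+cL+cA_{j+1})\theta ,
\]
with $c$ the constant in \eqref{eq:labels}. The claim holds at level $J$ because $[V]_\alpha\le L$.

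For $j<J$, put $\hat y=\rho_C(y)$, $v=v(C,\hat y)$ and $v_{C'}=v(C',\rho_{C'}(\hat y))$. The numbers $v$ and $v_{C'}$ are averages of values of $V$ in $C$. By \eqref{eq:chance}, $\sum_{C'}\tilde\mu_{C'}(v_{C'}-v)=0$, so
\[
\int_C(V-v)\,d\mu_{\hat y}=\sum_{C'}\Delta(\hat y,C')+\sum_{C'}\bigl(\mu_{\hat y}(C')-\tilde\mu_{C'}\bigr)(v_{C'}-v).
\]
By induction, this is at most $A_{j+1}\mu_{\hat y}(C)+2^d\Theta_{j+1}+2^dL\theta$ in absolute value.

Now use \eqref{eq:labels} twice. With $f=1$ it gives $\mu_{\hat y}(C)\le(1+c\epsilon_j)\mu_y(C)+c\theta$. With $f=V-v$ we may take $M=L2^{-j\alpha}$, so that $M\epsilon_j\le Lh^\alpha$. Hence replacing $\mu_{\hat y}$ by $\mu_y$ changes the integral by at most $2cLh^\alpha\mu_y(C)+cL\theta$. These three bounds prove the claim.

Since $\sum_{j<J}\epsilon_j\le1$, the product of the factors $1+c\epsilon_j$ is bounded. So $A_j=O(Jh^\alpha)$ for all $j$, and in particular $A_j=O(1)$. It follows that $\Theta_0=O(2^{dJ}\theta)=O(h)$. Finally, $\mu_y(C_0)=1$ and $\Delta(y_B,C_0)=\E V(y_B)-\widehat\E V(y_B)$.
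\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Size and construction.} Join the two schemes by using the outputs of the chance scheme as the inputs of the choice scheme. Step 1 of the algorithm gives $J=O(\log(1/\eta))$ and $1/h=O((J^2/\eta)^{1/\alpha})$. Parts 1 and 3 follow from Theorems~\ref{thm:choice} and~\ref{thm:chance}, the latter applied with a smaller $\delta$.

\emph{Solution.} By nonexpansiveness, the map $\widehat{\mathcal T}:\widehat V\mapsto\varphi+\widehat\M\widehat\E(\beta\widehat V)$ is a contraction of modulus $\beta$ on grid functions. The true $V$ and $W$ lie in $\Hol$, and $\widehat\E$ is linear, so on the grid
\[
\|\widehat{\mathcal T}V-V\|\le\beta\|\widehat\E V-\E V\|+\|\widehat\M W-\M W\|=O(Jh^\alpha).
\]
Consequently $\|\widehat{\mathcal T}^t0-V\|\le\beta^tL+O(Jh^\alpha)/(1-\beta)$. This argument requires no regularity of the iterates. After the $t=O(J)$ iterations of step 3, the error is $O(Jh^\alpha)$ on the grid, and step 4 adds at most $Lh^\alpha$.

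In the last evaluation, the inputs of the choice scheme are within $O(Jh^\alpha)$ of $W$. By Theorem~\ref{thm:choice}, the policy $\pi$ of step 5 satisfies
\[
\varphi(x)+U(x,\pi(x))+\beta\,\E V(F(x,\pi(x)))\ge V(x)-O(J^2h^\alpha)\qquad\text{for all }x .
\]
It is Borel, being defined by finitely many tame cases. Iterating the inequality shows that its value is at least $V-O(J^2h^\alpha)/(1-\beta)$. Iterating \eqref{eq:bellman} shows that no policy has value above $V$. For large $c_0$ both errors are at most $\eta$.

\emph{Bit cost.} Work in the structure of semialgebraic sets. The existence of charts of a given algebraic format is a first-order statement. By Tarski's transfer principle, the charts and all the other auxiliary functions can be chosen with real algebraic coefficients, and so are definable over $\mathbb Q$.

Let $f$ be a fixed composition of these functions. Quantifier elimination, carried out once, expresses each of $f(z)<s$ and $f(z)=s$ as a fixed Boolean combination of polynomial inequalities with integer coefficients. Suppose $z$ is rational with $O(J)$ bits and $|f(z)|\le2^{O(J)}$. Binary search then finds the integer part of $f(z)$, or $O(J)$ of its binary digits, in $J^{O(1)}$ bit operations.

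Every tame evaluation in the construction has this form. A node of the choice scheme is stored by its cube and its position in the list, and these determine $\hat x$ through a fixed function. The point $\hat y$ of a chance node is always one of the $y_B$, and is stored by the cube $B$. Piece indices are rational. The recursion in Lemma~\ref{lem:integrate} has fixed depth $q$ and adds only rational parameters.

Finally, round the terms of each quadrature, the stage utilities, the probabilities and the node values to a large multiple of $J$ digits, keeping the probabilities nonnegative with sum one. The quadratures stay within their tolerance. Each node gains an error $O(h)$, so each update gains $O(Jh)$, which the bounds above absorb. Every operation thus costs $J^{O(1)}$ bit operations, and part 4 follows by decreasing $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
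A tame set of dimension $\ell\ge1$ contains a smooth cell of that dimension. It therefore contains at least $c\eta^{-\ell/\alpha}$ points $z_i$ at mutual distances above $2(3\eta)^{1/\alpha}$. The bumps $b_i(z)=\max\{0,3\eta-|z-z_i|^\alpha\}$ have disjoint supports and satisfy $[b_i]_\alpha\le1$.

\emph{Part 1.} Define the bounded tame function
\[
f(y)=-\sup\{U(x,a):x\in\X,\ a\in\Gamma(x),\ F(x,a)=y\}.
\]
Decompose $\Y$ into $C^1$ cells on which $f$ is $C^1$. Their frontiers have dimension below $k$, so some point $y^0$ of a $k$-dimensional cell lies in the closure of no other cell. For small $s$, the function $f$ is Lipschitz on the part of $\Y$ within $2s$ of $y^0$. Let $Z$ be the part within $s$, which has dimension $k$.

For large $L_1$, the $L_1$-Lipschitz function $W_0(y)=\inf_{y'\in\Y}\{f(y')+L_1|y-y'|\}$ is at most $f$ on $\Y$ and equals $f$ on $Z$. Hence $\M W_0\le0$. For bumps centered in $Z$ we have $\sup_x\M(W_0+b_i)(x)\ge3\eta$. All these continuation values lie in $\Hol$ when $L$ is large. An algorithm that, run on $W_0$, makes no evaluation in the support of some $b_i$ returns the same function for $W_0$ and $W_0+b_i$. That function would have to be at most $\eta$ everywhere and have supremum at least $2\eta$, which is impossible.

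\emph{Part 2.} Center the bumps in $\X$. Let $V_0$ and $V_i$ be the solutions for $\varphi=0$ and $\varphi=b_i$. By the discussion after Assumption~\ref{ass:holder}, the assumption holds for all of them with a common $L$. Monotonicity gives $V_i\ge V_0$, and then \eqref{eq:bellman} gives $V_i\ge b_i+V_0$. The two solutions differ by at least $3\eta$ at $z_i$. So the algorithm, run on $\varphi=0$, must make an evaluation in the support of every bump.

\emph{Part 3.} Let $\X=[0,1)^2$, $\Gamma(x)=[0,1)^k$, $U=0$ and $F(x,a)=a$. Let next period's state be $(y_i,y_l)$ for a uniformly drawn pair $i<l$. Then
\[
\M\E V(0)=\sup_y\binom k2^{-1}\sum_{i<l}V(y_i,y_l).
\]
Set $\tau=(2N)^{-\alpha}$ and $\gamma=\tau/\binom k2$, where $N$ is the largest integer with $\gamma\ge4\eta$. Thus $N$ has order $\eta^{-1/\alpha}$.

Divide $\X$ into $N^2$ equal squares with centers $z_{ab}$. For a graph $G$ on $\{1,\dots,N\}$, let $V_G(x)=\max\{0,\tau-|x-z_{ab}|^\alpha\}$ on square $(a,b)$ if $\{a,b\}$ is an edge, and let $V_G=0$ on the other squares. Then $V_G\in\Hol$. If $G$ has a $k$-clique, then $\M\E V_G(0)=\tau$. If it has none, then for every $y$ some term of the sum vanishes, and $\M\E V_G(0)\le\tau-\gamma$.

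Split the nodes of the scheme so that each has at most two successors. This multiplies $S$ and $H$ by constants. Each input $V_G(x)$ is a nondecreasing function of at most one edge indicator, with values in $[0,\tau]$. Each node value therefore lies in $[v^0,v^0+\tau]$, where $v^0$ is its value for the empty graph.

Evaluate the scheme with each node value rounded down to $v^0$ plus a multiple of $\gamma/(4H+4)$. The rounded values stay in the same intervals, so each node takes $O(H)$ values. The output falls by at most $\gamma/4$. It is thus at least $\tau-\gamma/2$ if $G$ has a $k$-clique, and at most $\tau-3\gamma/4$ otherwise.

Represent each rounded value by the indicators that it reaches each of its $O(H)$ possible levels. A node's rounded value is nondecreasing in those of its two successors. Each of its indicators is therefore an OR of $O(H)$ terms, each the AND of one indicator from each successor. After constants are eliminated, this is a monotone circuit with $O(SH^2)$ gates that detects $k$-cliques. The theorem of Alon and Boppana gives the bound.
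\end{proof}

\end{document}
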